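\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbar}{\overline{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Shape of the contact process in random environment]{A short proof of the shape theorem for the contact process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garet and Marchand proved that the contact process on $\Zd$, with stationary ergodic infection rates that are bounded and uniformly supercritical, has a deterministic asymptotic shape when it survives. We give a short proof of their theorem, including its statements on the coupled zone and on essential hitting times. We keep the source permanently infected, apply Kingman's theorem to the quenched means of the resulting passage times, and control the quenched variances by Kesten's second moment argument. No regeneration structure and no new ergodic theorem is needed.

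\smallskip
\noindent\emph{Key words}: contact process, random environment, shape theorem, subadditivity.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the shape theorem of Garet and Marchand \cite{GM08,GM12}. In their model, infected sites of $\Zd$ recover at rate $1$, and the infection crosses an edge $e$ at rate $\lambda_e$. The field $(\lambda_e)$ is random, stationary and ergodic. Its values lie in a compact interval above the critical parameter $\lambda_c(\Zd)$ of the ordinary contact process.

The theorem provides a deterministic norm $\mu$, with unit ball $A_\mu$, such that almost surely on survival the region $\tilde H_t$ visited by time $t$ eventually satisfies
$$(1-\epsilon)tA_\mu\subset \tilde H_t\subset(1+\epsilon)tA_\mu .$$
Moreover, in the smaller ball the process agrees, from time $t$ on, with the process started from full occupancy.

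For constant rates, the result rests on two kinds of arguments.
\begin{itemize}
\item Exponential estimates show that a surviving infection spreads linearly. They are due to Durrett and Griffeath \cite{DG} for large rates, and to Bezuidenhout and Grimmett \cite{BG} and Durrett \cite{Du91} for all supercritical rates.
\item Subadditivity turns these estimates into a limit. Since hitting times may be infinite, Kingman's theorem \cite{Ki} does not apply to them directly. Following Bramson and Griffeath \cite{BrG}, Durrett and Griffeath use instead a lemma of Kesten \cite{Ke} and Hammersley \cite{Ha} on superconvolutive sequences.
\end{itemize}

The Kesten--Hammersley lemma asks for both independence and stationarity. In a random environment, the quenched law has only the first property and the annealed law only the second. For the same reason, the subadditive theorems of Zhang and Zlato\v s \cite{ZZ}, which need a spatially stationary law that decorrelates in time, do not cover a frozen environment.

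Garet and Marchand get past this obstacle with a regeneration time, the essential hitting time $\sigma(x)$. They prove that the associated random shifts preserve the conditioned law and are ergodic. They then bound the subadditivity defect of $\sigma$ and its distance to the hitting time, and establish a new almost subadditive ergodic theorem. The later shape theorems for variants of the contact process in \cite{De,DS,RS} also go through essential hitting times. We know of no shorter route in the literature for a frozen environment.

Our proof has three steps.
\begin{itemize}
\item We study the time $T(x,y)$ needed to reach $y$ when $x$ is kept infected forever. It is a finite stopping time with a symmetric law, so no conditioning is involved. A gluing property of open paths shows that it is subadditive up to a square-root error.
\item The quenched mean of $T(x,y)$ depends only on the environment, and is close to a stationary metric. Kingman's theorem gives its asymptotics.
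\item Kesten's computation can be run with independence under the quenched law, and stationarity only after integration over the environment. It does not control the full variance, but it does control the \emph{quenched} variance, which is all that is left.
\end{itemize}
The same gluing property then transfers the limit to the surviving process. The time $\sigma$ appears only at the very end, because it is part of the statement.

Several ingredients are borrowed. The second moment argument is Kesten's. It is applied to an inequality of the same form as our Theorem~\ref{th:sub}, for homogeneous one-dimensional systems, by Birkner, Callegaro and \v Cern\'y \cite{BCC}. Kingman's theorem is applied to quenched probabilities and Laplace transforms in \cite{GM14}. Replacing infinite passage times by finite substitutes is an old device, see Cox and Durrett \cite{CD}. Restarting a weaker process and making it meet a dual process is standard \cite{Du84,Du91}, and is also used in \cite[Section~6]{GM08}. The lemma of our appendix is in the spirit of de Bruijn and Erd\H os \cite{dBE}.

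\section{Model and results}

\subsection{Environment}
Let $d\ge1$, and write $|x|$ for the $\ell^1$ norm of $x\in\Rd$. Fix $\lambda_c(\Zd)<\lambda_{\min}\le\lambda_{\max}<\infty$. Let $\Lambda$ be the set of families $\lambda=(\lambda_e)$ with values in $[\lambda_{\min},\lambda_{\max}]$, indexed by the unoriented nearest-neighbour edges of $\Zd$. Translations act by $(x.\lambda)_e=\lambda_{x+e}$. The environment has law $\nu$, a probability measure on $\Lambda$ which is invariant and ergodic for this action of $\Zd$.

The letters $C,c$ denote positive constants that depend only on $d,\lambda_{\min},\lambda_{\max}$ and may change from line to line.

\subsection{Graphical construction}
We use the construction of Harris \cite{Har}, with time indexed by $\R$. Under $\P_\lambda$, each site carries a Poisson process of \emph{crosses} with rate $1$. Each edge $e$ carries a Poisson process of \emph{links} with rate $\lambda_e$, realized as the union of \emph{weak} links, with rate $\lambda_{\min}$, and further links, with rate $\lambda_e-\lambda_{\min}$. All these processes are independent, and $\mathcal F_t$ denotes their history up to time $t$.

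An \emph{open path} is a right-continuous step function $\gamma:[s,t]\to\Zd$ that meets no cross and jumps only along links, in either direction. Its \emph{duration} is $t-s$, and it \emph{passes through} the points $(\gamma(u),u)$. It is \emph{weak} if it uses only weak links. We write $p\to q$ if an open path has initial point $p$ and final point $q$. The contact process started from $A\subset\Zd$ is
$$\xi^A_t=\{y\in\Zd:\ (x,0)\to(y,t)\text{ for some }x\in A\}.$$
Weak paths define in the same way the ordinary contact process $\zeta^A$ with rate $\lambda_{\min}$. Reversing time preserves $\P_\lambda$, and translating space by $x$ turns it into $\P_{x.\lambda}$.

\subsection{Hitting times}
Let $t(x)=\inf\{t\ge0: x\in\xi^0_t\}$. The essential hitting time of \cite{GM08} is defined as follows. Put $u_0=v_0=0$. For $i\ge1$, let $u_i$ be the first time $t\ge v_{i-1}$ at which $x\in\xi^0_t$. Let $v_i$ be the time at which the infection started from the single point $(x,u_i)$ dies out, with $v_i=\infty$ if $u_i=\infty$. Then
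$$K(x)=\min\{i\ge0:\ v_i=\infty\text{ or }u_{i+1}=\infty\},\qquad \sigma(x)=u_{K(x)}.$$

Our main tool is the \emph{passage time from a permanent source}, switched on at time $s$:
$$T_s(x,y)=\inf\{t\ge0:\ (x,u)\to(y,s+t)\text{ for some }u\in[s,s+t]\}.$$
We write $T=T_0$ and $a_\lambda(x,y)=\E_\lambda T(x,y)$. The law of $T_s(x,y)$ does not depend on $s$. The variable $T(x,y)$ is a stopping time, and when it is finite the infimum is almost surely attained.

\subsection{Conditioning on survival}
Let $\Pbar_\lambda$ be $\P_\lambda$ conditioned on the event $\{\xi^0_t\neq\varnothing\text{ for all }t\ge0\}$, and let $\Pbar=\int\Pbar_\lambda\,d\nu(\lambda)$.

\subsection{Organization of the article and results}
Section~\ref{sec:sub} works in a fixed environment and proves the following inequality.

\begin{theorem}\label{th:sub}
Let $\lambda\in\Lambda$ and $x,y,z\in\Zd$. There are nonnegative random variables $T'$ and $R$ such that, under $\P_\lambda$,
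$$T(x,z)\le T(x,y)+T'+R,\qquad \E_\lambda R^2\le C(|x-y|+|y-z|),$$
and $T'$ is independent of $T(x,y)$ and has the law of $T(y,z)$.
\end{theorem}

In Section~\ref{sec:shape} we deduce the theorem of Garet and Marchand. Set
\begin{gather*}
H_t=\{x\in\Zd: t(x)\le t\},\qquad G_t=\{x\in\Zd:\sigma(x)\le t\},\\
K'_t=\{x\in\Zd:\ \text{for all } s\ge t,\ x\in\xi^0_s\Leftrightarrow x\in\xi^{\Zd}_s\},
\end{gather*}
and let a tilde denote the addition of $[0,1]^d$ to a set.

\begin{theorem}[Asymptotic shape]\label{th:shape}
There is a deterministic norm $\mu$ on $\Rd$, with unit ball $A_\mu$, such that for every $\epsilon\in(0,1)$, $\Pbar$-almost surely, for all large $t$,
$$(1-\epsilon)A_\mu\subset\frac{\tilde K'_t\cap\tilde G_t}{t}\subset\frac{\tilde G_t}{t}\subset\frac{\tilde H_t}{t}\subset(1+\epsilon)A_\mu .$$
\end{theorem}

The proof shows that $\sigma(nx)/n\to\mu(x)$, so $\mu$ is the norm of \cite{GM08}. Our hypotheses are those of \cite{GM08}. The additional assumption of \cite{GM12}, that $\nu$ is ergodic along a dense set of directions, is not needed.

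All the information on open paths that we need is in the next proposition. For an integer $m\ge1$, let
$$Q_m=\{(x,s)\in\Zd\times\R:\ |x|\le m^3,\ |s|\le m^3\}.$$
When $m$ is given, an open path is called \emph{long} if its duration is at least $m$.

\begin{prop}\label{prop:good}
There are integers $L,M\ge1$ and events $\Omega_m$, $m\ge1$, such that $\P_\lambda(\Omega_m^c)\le Ce^{-c\sqrt m}$ for all $\lambda\in\Lambda$, and such that on $\Omega_m$ the following hold for all $(x,s),(y,t)\in Q_m$.
\begin{enumerate}
\item[(a)] \emph{(Speed.)} An open path through $(x,s)$ stays within distance $Mm$ of $x$ during $[s-m,s+m]$.
\item[(b)] \emph{(Density.)} The segment $\{x\}\times[s,s+m]$ contains a point at which open paths of arbitrarily large duration start, and a point at which open paths of arbitrarily large duration end.
\item[(c)] \emph{(Gluing.)} Let $\gamma$ be a long path through $(x,s)$ and $\gamma'$ a long path through $(y,t)$. If $t-s\ge L(|x-y|+m)$, then an open path joins the initial point of $\gamma$ to the final point of $\gamma'$.
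\end{enumerate}
\end{prop}

We refer to these properties as (a), (b) and (c). They are proved in Section~\ref{sec:good}, which does not use Sections~\ref{sec:sub} and~\ref{sec:shape}. The appendix contains a short deterministic lemma.

Apart from textbook probability, we use only the following published results.

\smallskip\noindent
\emph{Kingman's theorem} \cite{Ki}. Let $\Theta$ preserve a probability measure, and let $f_n\ge0$ be integrable functions with $f_{n+k}\le f_n+f_k\circ\Theta^n$. Then $f_n/n$ converges almost surely and in $L^1$.

\smallskip\noindent
\emph{Two estimates for the ordinary contact process} $\zeta$ with rate $\lambda_{\min}>\lambda_c(\Zd)$. Let $\tau$ be the extinction time of $\zeta^0$, let $\rho=\P(\tau=\infty)>0$, and let $\hat\zeta$ be an independent copy of $\zeta$. There is $\alpha>0$ such that, for all $t\ge0$,
\begin{align}
\P(t<\tau<\infty)&\le Ce^{-ct},\label{eq:die}\\
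\P\big(\zeta^x_t\ne\varnothing,\ \hat\zeta^y_t\ne\varnothing,\ \zeta^x_t\cap\hat\zeta^y_t=\varnothing\big)&\le Ce^{-ct}\quad\text{if }|x-y|\le\alpha t.\label{eq:meet}
\end{align}
Both are consequences of the construction of \cite{BG}. See \cite{Du91}, and also \cite[Theorem~I.2.30]{Li} for \eqref{eq:die}. The original proof takes the same two estimates as inputs \cite[Section~6]{GM08}.

\section{Passage times in a fixed environment}\label{sec:sub}

The estimates of this section are uniform in $\lambda\in\Lambda$, so in proving them we may translate space and take $x=0$.

\subsection{First properties}

\begin{lemma}\label{lem:first}
For all $\lambda\in\Lambda$ and $x,y\in\Zd$, we have $a_\lambda(x,y)=a_\lambda(y,x)$. For every integer $m\ge\max(4L,|x-y|^{1/2})$,
\begin{equation}\label{eq:tail}
\P_\lambda\big(T(x,y)>4Lm^2\big)\le Ce^{-c\sqrt m}.
\end{equation}
In particular, $\E_\lambda T(x,y)^4\le C(1+|x-y|)^4$.
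\end{lemma}

\begin{proof}
The event $\{T(x,y)\le t\}$ says that some open path leads from site $x$ to site $y$ within the time interval $[0,t]$. Reversing time in this interval exchanges the roles of $x$ and $y$. This proves the symmetry.

Let $x=0$ and $s=m+L(m^2+m)$, so that $s+m\le4Lm^2\le m^3$. On $\Omega_m$, (b) gives a long path starting in $\{0\}\times[0,m]$ and a long path ending in $\{y\}\times[s,s+m]$. Gluing them by (c) shows that $T(0,y)\le s+m$. This proves \eqref{eq:tail}, and the moment bound follows by summing over $m$.
\end{proof}

\subsection{Control of the subadditivity defect}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
We may assume that $x=0$ and $n:=|y|+|y-z|\ge1$. For a large constant integer $m_0$, set
$$m=m_0+\lceil\sqrt n\,\rceil,\quad \ell=L(2Mm+m)+2m,\quad S=T(0,y),\quad T'=T_{S+\ell}(y,z).$$
By the strong Markov property, $T'$ is independent of $S$ and has the law of $T(y,z)$. Let $B$ be the event that $\Omega_m$ fails or that $\max(S,T')>4Lm^2$. By \eqref{eq:tail}, $\P_\lambda(B)\le Ce^{-c\sqrt m}$. We claim that
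\begin{equation}\label{eq:claim}
T(0,z)\le S+\ell+T'\quad\text{on }B^c .
\end{equation}
If $m_0$ is large, then $S+\ell+T'\le m^3$ on $B^c$, so all the points used below lie in $Q_m$.

Take a path $\gamma$ realizing $S$. It ends at $(y,S)$. If it is not long, then $|y|\le Mm$ by (a), and we replace it by a long path starting in $\{0\}\times[S,S+m]$, given by (b). In both cases, $\gamma$ is a long path that starts at site $0$ at a nonnegative time, and is within distance $Mm$ of $y$ at some time in $[S,S+m]$.

Take a path $\gamma'$ realizing $T'$. It starts at a point $(y,s')$ with $s'\ge S+\ell$. If it is not long, then $|y-z|\le Mm$ by (a), and we replace it by a long path ending in $\{z\}\times[s'-m,s']$. In both cases, $\gamma'$ is a long path that ends at site $z$ by time $S+\ell+T'$, and is within distance $Mm$ of $y$ at some time in $[s'-m,s']$.

These two visits near $y$ are at most $2Mm$ apart in space and at least $\ell-2m=L(2Mm+m)$ apart in time. So (c) applies and gives \eqref{eq:claim}.

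It remains to put $R=\ell+T(0,z)\mathbf 1_B$. By Lemma~\ref{lem:first} and the Cauchy--Schwarz inequality,
$$\E_\lambda R^2\le2\ell^2+2\big(\E_\lambda T(0,z)^4\big)^{1/2}\,\P_\lambda(B)^{1/2}\le Cn.\qedhere$$
\end{proof}

\section{Asymptotic shape theorems}\label{sec:shape}

We treat the quenched means first, then the quenched variances, and finally return to the surviving process.

\subsection{Convergence of the means}

\begin{lemma}\label{lem:mean}
There is a norm $\mu$ on $\Rd$, with $\mu(x)\le C|x|$, such that for $\nu$-almost every $\lambda$ and every $v\in\Zd$,
$$\lim_{n\to\infty}\frac{a_\lambda(0,nv)}n=\mu(v).$$
\end{lemma}

\begin{proof}
Taking expectations in Theorem~\ref{th:sub} gives a constant $C_0$ such that
$$a_\lambda(x,z)\le a_\lambda(x,y)+a_\lambda(y,z)+C_0\big(|x-y|+|y-z|\big)^{1/2}.$$
Define
\begin{equation}\label{eq:D}
D_\lambda(x,y)=\inf\sum_{i=1}^r\Big(a_\lambda(x_{i-1},x_i)+8C_0|x_i-x_{i-1}|^{1/2}\Big),
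\end{equation}
where the infimum is over all finite chains $x=x_0,\dots,x_r=y$ in $\Zd$. The function $D_\lambda$ is symmetric, satisfies the triangle inequality, and obeys $D_{z.\lambda}(x,y)=D_\lambda(x+z,y+z)$. Nearest-neighbour chains show that $D_\lambda(x,y)\le C|x-y|$. By Lemma~\ref{lem:chain} in the appendix,
$$0\le D_\lambda(x,y)-a_\lambda(x,y)\le8C_0|x-y|^{1/2}.$$
So it is enough to study $D_\lambda$.

By Kingman's theorem for the map $\lambda\mapsto v.\lambda$, the ratio $D_\lambda(0,nv)/n$ converges $\nu$-almost surely and in $L^1(\nu)$. Since
$$|D_{z.\lambda}(0,nv)-D_\lambda(0,nv)|\le2C|z|,$$
the limit is invariant under all translations. It is therefore a constant, namely
$$\mu(v)=\lim_{n\to\infty}\frac1n\int D_\lambda(0,nv)\,d\nu(\lambda).$$
This formula and the stationarity of $\nu$ give $\mu(v+w)\le\mu(v)+\mu(w)$, $\mu(kv)=|k|\mu(v)$ for $k\in\Z$, and $\mu(v)\le C|v|$. Hence $\mu$ extends, by homogeneity and continuity, to a seminorm on $\Rd$.

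Finally, if $Mm<|x|$, then (a) shows that $T(0,x)\ge m$ on $\Omega_m$, so $a_\lambda(0,x)\ge m\P_\lambda(\Omega_m)$. It follows that $\mu(v)\ge|v|/M$, and $\mu$ is a norm.
\end{proof}

\subsection{Control of the variances}

Write $\Var_\lambda$ for the variance under $\P_\lambda$.

\begin{lemma}\label{lem:var}
For every $v\in\Zd$,
$$\sum_{k\ge0}4^{-k}\int\Var_\lambda T(0,2^kv)\,d\nu(\lambda)<\infty .$$
\end{lemma}

\begin{proof}
Let $V_k$ be the $k$th term of the series, and let
$$q_k=4^{-k}\int\E_\lambda\big[T(0,2^kv)^2\big]\,d\nu(\lambda).$$
Apply Theorem~\ref{th:sub} to the sites $0,w,2w$, where $w=2^kv$, and write $S=T(0,w)$. Since $S$ and $T'$ are independent under $\P_\lambda$,
\begin{align*}
\E_\lambda\big[(S+T')^2\big]&=(\E_\lambda S+\E_\lambda T')^2+\Var_\lambda S+\Var_\lambda T'\\
&\le\big(2\E_\lambda[S^2]-\Var_\lambda S\big)+\big(2\E_\lambda[T'^2]-\Var_\lambda T'\big).
\end{align*}
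The second bracket is the first one evaluated in the environment $w.\lambda$. By stationarity, each has $\nu$-integral $4^k(2q_k-V_k)$.

By Lemma~\ref{lem:first} and the Cauchy--Schwarz inequality, the error term $R$ contributes little:
$$\E_\lambda\big[T(0,2w)^2\big]\le\E_\lambda\big[(S+T')^2\big]+C|w|^{3/2}.$$
Integrating and dividing by $4^{k+1}$, we obtain
$$q_{k+1}\le q_k-\tfrac12V_k+C|v|^{3/2}2^{-k/2}.$$
Since $q_0<\infty$ and $q_k\ge0$, summing over $k$ proves the lemma.
\end{proof}

\begin{coro}\label{cor:dyadic}
For $\nu$-almost every $\lambda$, $\P_\lambda$-almost surely, for every $v\in\Zd$,
\begin{equation}\label{eq:dyadic}
\lim_{k\to\infty}2^{-k}\,T(0,2^kv)=\lim_{k\to\infty}2^{-k}\,T_{2^k}(0,2^kv)=\mu(v).
\end{equation}
\end{coro}

\begin{proof}
For almost every $\lambda$, the $k$th terms of the two sequences have the same law. Their means converge to $\mu(v)$ by Lemma~\ref{lem:mean}, and their variances are summable by Lemma~\ref{lem:var}. Apply Chebyshev's inequality and the Borel--Cantelli lemma.
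\end{proof}

The second sequence is useful because a source switched on late can be connected to $(0,0)$ by gluing.

\subsection{The surviving process}
Fix an environment $\lambda$ as in Corollary~\ref{cor:dyadic}. As observed in \cite{GM08}, $K(x)$ has a geometric tail. Indeed, $\xi^x$ contains $\zeta^x$, so it survives with probability at least $\rho$. The strong Markov property at time $u_{i+1}$ gives $\P_\lambda(v_{i+1}<\infty)\le(1-\rho)\P_\lambda(v_i<\infty)$, whence $\P_\lambda(K(x)>i)\le(1-\rho)^i$.

By the Borel--Cantelli lemma, the following therefore hold $\Pbar_\lambda$-almost surely:
\begin{itemize}
\item open paths of arbitrarily large duration start at $(0,0)$, and \eqref{eq:dyadic} holds;
\item $\Omega_m$ occurs for all large $m$;
\item $K(x)$ is finite for all $x$, and $K(x)\le|x|^{1/4}$ when $|x|$ is large.
\end{itemize}
Fix such a realization. The rest of the argument is deterministic. Let
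$$t'(x)=\inf\{t\ge0: x\in K'_t\}.$$

\begin{lemma}\label{lem:late}
For all large $m$, every $x$ with $|x|\le m^2$ belongs to $K'_{m^3}$. Moreover, for every $x\in\Zd$, we have $t'(x)<\infty$ and $t(x)\le\sigma(x)<\infty$.
\end{lemma}

\begin{proof}
Let $s\ge m^3$ and $x\in\xi^{\Zd}_s$, so that an open path of duration $s$ ends at $(x,s)$. Put $m'=\lceil s^{1/3}\rceil\ge m$. Then $(x,s)\in Q_{m'}$, and $s\ge L(|x|+m')$ if $m$ is large. By (c) at scale $m'$, we can glue a long path starting at $(0,0)$ to this path. Thus $x\in\xi^0_s$. Since $\xi^0_s\subset\xi^{\Zd}_s$ always holds, the first assertion follows, and so does $t'(x)<\infty$.

By (b), $x\in\xi^{\Zd}_s$ for some $s\ge m^3$, so $u_1=t(x)$ is finite. Therefore $1\le K(x)<\infty$, and $t(x)\le u_{K(x)}<\infty$ by the definition of $K(x)$.
\end{proof}

\begin{prop}\label{prop:unif}
As $|x|\to\infty$,
$$t(x)\ge\mu(x)-o(|x|)\qquad\text{and}\qquad\max\big(t'(x),\sigma(x)\big)\le\mu(x)+o(|x|).$$
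\end{prop}

\begin{proof}
Fix $\epsilon\in(0,1/2)$ and let $|x|$ be large. Choose $k$ with $2^k\le\epsilon|x|/d<2^{k+1}$. Let $v\in\Zd$ be obtained by rounding down the coordinates of $2^{-k}x$, and put $w=2^kv$. Then $|x-w|\le\epsilon|x|$ and $|v|\le4d/\epsilon$. Only finitely many $v$ can occur, so \eqref{eq:dyadic} gives
\begin{equation}\label{eq:approx}
|T(0,w)-\mu(x)|\le C\epsilon|x|,\qquad |T_{2^k}(0,w)-\mu(x)|\le C\epsilon|x| .
\end{equation}
We work on $\Omega_m$ with $m=\lceil|x|^{1/2}\rceil$, and set $h=L(\epsilon|x|+m)$. All points with coordinates $O(|x|)$ lie in $Q_m$. Since $|x|$ and $|w|$ exceed $Mm$, (a) shows that a path from site $0$ to site $x$ or $w$, started at a time $O(|x|)$, is long.

\smallskip\noindent
\emph{The hitting time.} We may assume that $t(x)\le\mu(x)$. By (b), a long path ends in $\{w\}\times[t(x)+h,t(x)+h+m]$. Glue to it a path from $(0,0)$ to $(x,t(x))$. This gives $T(0,w)\le t(x)+h+m$, and so $t(x)\ge\mu(x)-C\epsilon|x|$ by \eqref{eq:approx}.

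\smallskip\noindent
\emph{The coupling time.} Let $S=2^k+T_{2^k}(0,w)$. Some long path leaves site $0$ at a time at least $2^k\ge Lm$ and ends at $(w,S)$. Gluing to it a long path that starts at $(0,0)$, we get a long path $\gamma$ from $(0,0)$ to $(w,S)$. Put $s_0=S+h$. By \eqref{eq:approx},
$$s_0\le\mu(x)+C\epsilon|x|.$$
If $s_0\le s\le m^3$ and $x\in\xi^{\Zd}_s$, then a long path ends at $(x,s)$, and gluing $\gamma$ to it shows that $x\in\xi^0_s$. Lemma~\ref{lem:late} covers the times $s\ge m^3$. Hence $x\in K'_{s_0}$, and $t'(x)\le s_0$.

\smallskip\noindent
\emph{The essential hitting time.} We prove by induction that $u_i\le s_0+2im$ for $0\le i\le K(x)$. All these bounds are $O(|x|)$, because $K(x)\le|x|^{1/4}$. The case $i=0$ is clear. Assume the bound for some $i<K(x)$, so that $v_i<\infty$.

We first check that $v_i\le u_i+m$. Otherwise $i\ge1$ and a long path starts at $(x,u_i)$. By (b), paths of arbitrarily large duration start at a point of $\{x\}\times[u_i+Lm,u_i+Lm+m]$. By (c), $(x,u_i)$ is joined to their final points, which contradicts $v_i<\infty$.

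Thus the time $s=s_0+(2i+1)m$ is at least $v_i$. By (b), $x$ belongs to $\xi^{\Zd}$ at some time in $[s,s+m]$. Since $x\in K'_{s_0}$, it belongs to $\xi^0$ at that time. So $u_{i+1}\le s+m$, which completes the induction. We conclude that
$$\sigma(x)\le s_0+2m|x|^{1/4}\le\mu(x)+C\epsilon|x|.$$
The constants $C$ do not depend on $\epsilon$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Let $\delta=\epsilon/3$. By Lemma~\ref{lem:late} and Proposition~\ref{prop:unif}, there is a finite $Z$, depending on the realization, such that for all $x\in\Zd$,
$$t(x)\ge(1-\delta)\mu(x)-Z,\qquad\max\big(t'(x),\sigma(x)\big)\le(1+\delta)\mu(x)+Z.$$
The first bound gives $\tilde H_t\subset(1+\epsilon)tA_\mu$ for large $t$. By the second, if $t$ is large and $\mu(y)\le(1-\epsilon)t$, then the site obtained by rounding down the coordinates of $y$ lies in $K'_t\cap G_t$. So $y\in\tilde K'_t\cap\tilde G_t$. Finally, $G_t\subset H_t$ because $t(x)\le\sigma(x)$.

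These inclusions hold $\Pbar_\lambda$-almost surely for $\nu$-almost every $\lambda$, hence $\Pbar$-almost surely.
\end{proof}

\section{Uniform control of open paths}\label{sec:good}

We now prove Proposition~\ref{prop:good}. An \emph{integer point} is an element of $\Zd\times\Z$. Call it \emph{fertile} if weak paths of arbitrarily large duration start there, and \emph{ancient} if weak paths of arbitrarily large duration end there. Time reversal exchanges these two notions. Fix integers $M\ge8de^2\lambda_{\max}$ and $L\ge5+8M/\alpha$.

\begin{lemma}\label{lem:four}
Let $\lambda\in\Lambda$ and $m\ge1$, and let $p=(x,i)$ and $q=(y,j)$ be integer points. Each of the following statements fails with $\P_\lambda$-probability at most $Ce^{-c\sqrt m}$.
\begin{enumerate}
\item[(i)] No self-avoiding lattice path of $Mm$ steps, starting at $x$, has links on its successive edges at monotone times in $[i-2m,i+2m]$.
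\item[(ii)] The segment $\{x\}\times[i,i+m-1]$ contains a fertile point and an ancient point.
\item[(iii)] If an open path of duration $m-1$ starts at $p$, then $p\to p'$ for a fertile point $p'$ with time in $[i,i+m-1]$. If an open path of duration $m-1$ ends at $p$, then $p'\to p$ for an ancient point $p'$ with time in $[i-m+1,i]$.
\item[(iv)] If $j-i\ge m+2|x-y|/\alpha$, $p$ is fertile and $q$ is ancient, then $p\to q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $k=Mm$. The expected number of such lattice paths is at most
$$2(2d)^k\frac{(4m\lambda_{\max})^k}{k!}\le2\Big(\frac{8de\lambda_{\max}}M\Big)^k\le2e^{-m}.$$

(ii) and (iii) By time reversal, it suffices to treat fertile points. We use a restart argument. Let $r=\lfloor\sqrt m\rfloor$ and $t_k=i+kr$, so that $t_k\in[i,i+m-1]$ for $0\le k<r$. Let $z_k$ be any $\mathcal F_{t_k}$-measurable site. Call trial $k$ a success if a weak path of duration $r$ starts at $(z_k,t_k)$. This event belongs to $\mathcal F_{t_{k+1}}$, and has conditional probability at least $\rho$ given $\mathcal F_{t_k}$. By \eqref{eq:die}, the probability that trial $k$ succeeds while $(z_k,t_k)$ is not fertile is at most $Ce^{-cr}$. Hence one of the points $(z_k,t_k)$, $0\le k<r$, is fertile, except with probability at most
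$$(1-\rho)^r+Cre^{-cr}.$$
For (ii), take $z_k=x$. For (iii), take for $z_k$ the first site $z$, in a fixed enumeration of $\Zd$, such that $p\to(z,t_k)$, and take $z_k=x$ if there is none.

(iv) Assume the inequality on $j-i$, and let $t=(j-i)/2$. Then $t\ge m/2$ and $|x-y|\le\alpha t$. At time $i+t$, consider the set of sites reached from $p$ by weak paths, and the set of sites from which a weak path leads to $q$. They depend on disjoint time intervals, so they are independent, and they have the laws of $\zeta^x_t$ and $\zeta^y_t$. Both are nonempty if $p$ is fertile and $q$ is ancient, and $p\to q$ if they meet. Apply \eqref{eq:meet}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $\Omega_m$ be the event that (i)--(iv) hold for all integer points whose site has norm at most $m^3+2Mm$ and whose time has absolute value at most $m^3+2Mm$. The number of such points is polynomial in $m$, so $\P_\lambda(\Omega_m^c)\le Ce^{-c\sqrt m}$.

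Suppose that an open path through $(x,s)$ moves further than $Mm$ from $x$ during $[s-m,s+m]$. Follow it forwards or backwards from $(x,s)$ and erase its loops. The result contradicts (i) at $(x,\lfloor s\rfloor)$. This proves (a), and shows that (a) also holds at all the integer points considered above. Property (b) follows from (ii) at $(x,\lceil s\rceil)$.

For (c), choose a piece of $\gamma$ of duration $m$ that contains $(x,s)$, and let $p$ be its first integer point. The piece continues for a time at least $m-1$ after $p$, so (iii) gives a fertile point $p'$ with $p\to p'$. By (a), used twice, $p'$ is within $2Mm$ in space and $2m$ in time of $(x,s)$.

In the same way, there are a point $q$ on $\gamma'$ and an ancient point $q'$ with $q'\to q$, where $q'$ is within $2Mm$ in space and $2m$ in time of $(y,t)$. The sites of $p'$ and $q'$ are at distance at most $|x-y|+4Mm$. By the choice of $L$, the time of $q'$ exceeds that of $p'$ by at least
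$$L(|x-y|+m)-4m\ge m+\frac2\alpha\big(|x-y|+4Mm\big).$$
So $p'\to q'$ by (iv). Follow $\gamma$ up to $p$, then $p\to p'\to q'\to q$, and then $\gamma'$ from $q$ on. This is the required path.
\end{proof}

\appendix
\section{Removing a square-root defect}

\begin{lemma}\label{lem:chain}
Let $a:\Zd\times\Zd\to[0,\infty)$ vanish on the diagonal and satisfy
\begin{equation}\label{eq:almost}
a(x,z)\le a(x,y)+a(y,z)+C_0\big(|x-y|+|y-z|\big)^{1/2}
\end{equation}
for all $x,y,z$. Define $D$ from $a$ as in \eqref{eq:D}. Then
$$a(x,y)\le D(x,y)\le a(x,y)+8C_0|x-y|^{1/2}.$$
\end{lemma}

\begin{proof}
The upper bound comes from the chain with a single step. For the lower bound, call the sum in \eqref{eq:D} the \emph{cost} of the chain, and call $N=\sum_i|x_i-x_{i-1}|$ its \emph{length}. We show by induction on the number of steps that a chain from $x$ to $y$ of length $N$ costs at least $a(x,y)+5C_0\sqrt N$.

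This is clear if $N=0$, and in particular for the chain with no step. If $N>0$, choose a step $(x_{i-1},x_i)$, of length $l$, such that the subchains before and after it have lengths $N_1,N_2\le N/2$. By the induction hypothesis, the cost is at least
$$a(x,x_{i-1})+a(x_{i-1},x_i)+a(x_i,y)+C_0\big(5\sqrt{N_1}+5\sqrt{N_2}+8\sqrt l\,\big).$$
By \eqref{eq:almost}, used twice, the first three terms add up to at least $a(x,y)-2C_0\sqrt N$. Moreover $\sqrt{N_j}\ge\sqrt2\,N_j/\sqrt N$, $\sqrt l\ge l/\sqrt N$ and $5\sqrt2>7$. So the last term is at least
$$7C_0\,\frac{N_1+N_2+l}{\sqrt N}=7C_0\sqrt N,$$
which completes the induction.
\end{proof}

\end{document}
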